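\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\teta}{\vartheta}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calV}{\mathcal V}
\newcommand{\rmR}{\mathrm R}
\newcommand{\dev}{\mathrm D}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Neu}{\mathrm{Neu}}
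\newcommand{\BD}{\mathrm{BD}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfT}{\mathsf\Theta}
\newcommand{\sfu}{\mathsf u}
\newcommand{\sfv}{\mathsf v}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfz}{\mathsf z}
\newcommand{\sfh}{\mathsf h}
\newcommand{\bT}{\bar\Theta}
\newcommand{\df}{\mathfrak d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Perfect plasticity with thermal expansion and softening]
{From visco to perfect plasticity with thermal expansion and thermal softening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slow-loading limit of a thermodynamically consistent thermoviscoplastic system with inertia. Rossi proved convergence to the Prandtl--Reuss model when the thermal expansion is of order $\eps^\beta$, $\beta>\frac12$, in the loading rate $\eps$, the yield set does not depend on the temperature, and the limiting loads are balanced by a hydrostatic stress. We remove these three restrictions, with no smallness condition. The solutions converge to a fully coupled, energy-conserving, perfectly plastic evolution, whose jump transitions are governed by the original system with frozen data. No jump can start above an explicit temperature, which is independent of the thermal expansion, and an example shows that its constant is optimal. In particular, the conclusion of Rossi's theorem holds for every $\beta>0$, while for $\beta=0$ the limit can jump.
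\end{abstract}
\maketitle

\section{\bf Introduction}

Rate-independent models describe bodies that relax much faster than they are loaded. One way to justify such a model is to start from a system with viscosity and inertia and to slow down the data. For viscosity alone this program goes back to \cite{EM}. It leads to parametrized and Balanced Viscosity solutions \cite{MRS}, whose jumps keep a trace of the viscous dynamics; see \cite{DDS} for Cam-Clay plasticity and \cite{RSS} for abstract systems with inertia. In isothermal perfect plasticity, \textsc{Dal Maso \& Scala} \cite{DS} showed that the limit is a quasistatic evolution in the sense of \cite{DDM}, and thus has no jumps.

Less is known when the dissipated energy returns to the body as heat. The thermodynamics of perfect plasticity at fixed viscosity is treated in \cite{Rou}, and \cite{Ow} constructs relaxed dynamic solutions with a temperature-dependent yield set. A slow-loading limit for thermoviscoelastic damage is obtained in \cite{LRTT}, with the heat conductivity multiplied by $\eps^{-2}$. For plasticity the closest result, and to our knowledge the best available one, is due to \textsc{Rossi} \cite[Thm.\ 3]{R}. There the thermal expansion is sent to zero together with the loading rate. The aim of this paper is to take the limit \emph{for a fixed material}.

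\subsection{The thermoviscoplastic system}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, and let $\eps>0$ be the loading rate. The unknowns are the absolute temperature $\teta$, the displacement $u$, and the elastic and plastic strains $e$ and $p$, with $E(u)=e+p$ and $\tr p=0$. In the slow time, the system of \cite{R} reads, in $Q=(0,T)\times\Omega$,
\begin{subequations}\label{sys}
\begin{align}
&\dot\teta-\tfrac1\eps\Div(\kappa(\teta)\nabla\teta)=H_\eps+\xi-\teta\bbB_\eps:\dot e,
&&\xi:=\rmR(\teta,\dot p)+\eps|\dot p|^2+\eps\bbD\dot e:\dot e,\label{heat}\\
&\rho\eps^2\ddot u-\Div\sigma=F_\eps,
&&\sigma:=\eps\bbD\dot e+\bbC e-\teta\bbB_\eps,\label{mom}\\
&\partial_{\dot p}\rmR(\teta,\dot p)+\eps\dot p\ni\sigma_\dev.\label{flow}
\end{align}
\end{subequations}
Here $\rho>0$, and $\rmR(\teta,\cdot)$ is the support function of the yield set $K(x,\teta)$. The boundary conditions are $u=w_\eps$ on $\Gamma_\Dir$, $\sigma\nu=g_\eps$ on $\Gamma_\Neu$, and $\kappa(\teta)\nabla\teta\cdot\nu=\eps h_\eps$ on $\partial\Omega$. Our heat sources are those of \cite{R} divided by $\eps$.

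The convergence theorem of \cite{R} assumes $\kappa(\teta)\sim1+\teta^\mu$ with $1<\mu<1+\frac2d$, and that
\begin{itemize}
\item[(a)] $\bbB_\eps=\eps^\beta\bbB_1$ with $\beta>\frac12$;
\item[(b)] $K$ does not depend on $\teta$;
\item[(c)] the limiting loads are balanced by a stress with null deviatoric part.
\end{itemize}
These restrictions are discussed in \cite[Rmks.\ 5.2, 5.3, 6.4]{R}. Under (a) and (b) the limiting temperature has no effect on the mechanics. Removing (a)--(c) raises three difficulties.
\begin{description}
\item[(1)] The term $\iint\teta\bbB_\eps:\dot e$ is formally of order $\eps^{-1/2}$. We test \eqref{heat} by a function that equals $1/\teta$ at moderate temperatures, where the coupling then becomes an exact derivative. At high temperatures it is a negative power of $\teta$, as in \cite{FPR,RR,R}.
\item[(2)] General loads do plastic work, which heats the body and creates thermal stress, which may drive further plastic flow. We exclude a runaway by comparing this work with the least energy compatible with the current entropy.
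\item[(3)] The limit can jump, and $e_\eps$ has no evident strong compactness. We obtain compactness and the flow rule from a relative entropy inequality, in the spirit of \cite{FN}. The reference temperature in it is constant in space, so Reshetnyak's theorem is never needed for a discontinuous integrand.
\end{description}

\subsection{The perfectly plastic system}
If $\bbB_\eps\to\bbB$, the formal limit of \eqref{sys} has a spatially constant temperature $\Theta$. For $|\Omega|=1$ and total heat supply $\sfh$, it is
\begin{equation}\label{limit}
\begin{gathered}
-\Div\sigma=F,\qquad \sigma=\bbC e-\Theta\bbB,\qquad \sigma_\dev\in\partial_{\dot p}\rmR(\Theta,\dot p),\\
\dot\Theta+\Theta\int_\Omega\bbB:\dot e=\int_\Omega\rmR(\Theta,\dot p)+\sfh .
\end{gathered}
\end{equation}
\textbf{Theorem \ref{th1}} proves convergence to a parametrized solution of \eqref{limit} for arbitrary $\bbB$, temperature-dependent $K$, a uniform safe-load condition, and every $\mu>1-\frac2d$. The initial data need not be in equilibrium. \textbf{Theorem \ref{th2}} shows that the limit of equilibrated data is absolutely continuous in two cases. The first contains (a)--(c), and allows $\bbB_\eps\to0$ at any rate. The second is that the temperature stays above an explicit value $\Theta_{\rm c}$. \textbf{Theorem \ref{th3}} produces jumps from temperatures arbitrarily close to $\Theta_{\rm c}$.

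We do not treat $\mu\le1-\frac2d$, which includes a constant conductivity, and we do not claim that the limit is unique. Nor do we address existence for fixed $\eps$. Our theorems apply to every solution in a class that contains those constructed in \cite{R}, see Remark \ref{rmk:adm}.

\smallskip\noindent\textbf{Plan of the paper.}
Section \ref{s:2} contains the assumptions, the solution concepts and the main results. The uniform estimates are derived in Section \ref{s:3}. Theorem \ref{th1} is proved in Section \ref{s:4}, and Theorems \ref{th2} and \ref{th3} in Section \ref{s:5}.

\begin{notation}
We omit target spaces, and write $A_\dev$ for the deviatoric part of a symmetric matrix $A$. The symbol $\ip\cdot\cdot$ denotes the $L^2(\Omega)$ product, or the pairing of a continuous function with a measure. We write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm, $\|\cdot\|_1$ also for the norm of a measure, and $[f]_a^b:=f(b)-f(a)$. Norms without a subscript are energy norms:
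\[
\|e\|^2:=\ip{\bbC e}{e},\qquad \|z\|^2:=\rho\|v\|_2^2+\|e\|^2\quad\text{for }z=(v,e).
\]
Positive constants $c,C$ never depend on $\eps$.
\end{notation}

\section{\bf Main results}\label{s:2}
\subsection{Setup}\label{ss:setup}
The following assumptions are in force throughout.

\smallskip\noindent\emph{The reference configuration.}
$\Omega$ is a bounded $C^2$ domain, normalized by $|\Omega|=1$. Its boundary is the disjoint union of two relatively open sets $\Gamma_\Dir\ne\emptyset$ and $\Gamma_\Neu$ and of their common relative boundary, which is of class $C^2$. We allow $\Gamma_\Neu=\emptyset$. The space $H^1_\Dir$ consists of the $H^1$ fields that vanish on $\Gamma_\Dir$.

\smallskip\noindent\emph{The material.}
The tensors $\bbC,\bbD\in L^\infty(\Omega)$ are symmetric and uniformly positive definite. The symmetric matrices $\bbB_\eps$ converge to $\bbB$ in $L^\infty(\Omega)$. The function $\kappa$ is continuous and
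\begin{equation}\label{kappa}
c_0(1+\teta^\mu)\le\kappa(\teta)\le c_1(1+\teta^\mu)\qquad\text{for some }\mu>1-\tfrac2d .
\end{equation}

\noindent\emph{The plastic dissipation.}
The sets $K(x,\teta)$ of deviatoric matrices are compact, convex, and continuous in $x\in\Omega\cup\Gamma_\Dir$. For some $0<c_r\le C_R$ and $\gamma\ge0$, and all $q\neq0$,
\begin{equation}\label{hypR}
c_r|q|\le\rmR(x,\teta,q)\le C_R|q|,\qquad
\Big|\log\frac{\rmR(x,\teta_1,q)}{\rmR(x,\teta_2,q)}\Big|\le\gamma\Big|\log\frac{\teta_1}{\teta_2}\Big| .
\end{equation}
For a number $\Theta>0$ and a deviatoric measure $q$ on $\Omega\cup\Gamma_\Dir$ we set $\calR(\Theta,q):=\int\rmR(x,\Theta,q/|q|)\dd|q|$.

\smallskip\noindent\emph{Body force and traction.}
The total load of $F_\eps$ and $g_\eps$ acts on $\psi\in H^1_\Dir$ as $\ip{\varrho_\eps(t)}{E(\psi)}$, where
\begin{equation}\label{loads}
\varrho_\eps\to\varrho\ \text{ in }W^{1,1}(0,T;L^2),\qquad \eps^{-1/2}(\varrho_\eps-\varrho)_\dev\to0\ \text{ in }L^2(Q).
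\end{equation}
We impose a uniform safe-load condition: $\varrho_\dev\in W^{1,1}(0,T;C(\overline\Omega))$ and, for some $\delta\in(0,1]$,
\begin{equation}\label{safe}
\varrho_\dev(t,x)\in(1-\delta)K(x,\teta)\qquad\text{for all }t,x,\teta .
\end{equation}

\noindent\emph{Dirichlet loading and heat sources.}
We suppose that $w_\eps\to w$ in $H^1(0,T;H^1)$ and that $\eps\dot w_\eps$ is bounded in $W^{1,1}(0,T;H^1)$. The sources $H_\eps,h_\eps\ge0$ converge weakly in $L^1(Q)$ and in $L^1((0,T)\times\partial\Omega)$. We denote by $\sfh$ the weak limit of $\sfh_\eps:=\int_\Omega H_\eps+\int_{\partial\Omega}h_\eps$.

\smallskip\noindent\emph{Cauchy data.}
We suppose that $(\eps\dot u^0_\eps,e^0_\eps)\to(v_0,e_0)$ in $L^2$, that $p^0_\eps\to p_0$ weakly$^*$ as measures on $\Omega\cup\Gamma_\Dir$, that $\int_\Omega\teta^0_\eps\to\Theta_0$, and that $\int_\Omega\log\teta^0_\eps\ge-C$.

The data of \cite[Thm.\ 3]{R} satisfy these conditions with $\bbB=0$, $\gamma=0$, $\delta=1$ and $v_0=0$.

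\subsection{Weak solvability concepts}
\begin{definition}\label{def:adm}
An \emph{admissible solution} of \eqref{sys} is a quadruple $(\teta,u,e,p)$ which attains the initial data and has the following properties.
\begin{itemize}
\item[-] $(u,e,p)\in H^1(0,T;H^1\times L^2\times L^2)$, $E(u)=e+p$, $\tr p=0$, and $u=w_\eps$ on $\Gamma_\Dir$. Equation \eqref{mom} holds with test functions in $H^1_\Dir$, and \eqref{flow} holds a.e.
\item[-] $\teta\in L^2(Q)\cap L^\infty(0,T;L^1)$ is bounded away from $0$, $\nabla\log\teta\in L^2(Q)$, and $\kappa(\teta)\nabla\teta\in L^1(Q)$. Equation \eqref{heat} holds with test functions in $W^{1,\infty}(\Omega)$.
\item[-] Let $\phi\in C^2(0,\infty)$ be concave and nondecreasing, with $\phi''$ bounded on $[1,\infty)$. Then for a.a.\ $t_2$, for a.a.\ $t_1<t_2$ and for $t_1=0$,
\end{itemize}
\begin{equation}\label{concave}
\Big[\int_\Omega\phi(\teta)\Big]_{t_1}^{t_2}\ge\int_{t_1}^{t_2}\!\!\int_\Omega\Big(\phi'(\teta)(H_\eps+\xi-\teta\bbB_\eps:\dot e)-\frac{\phi''(\teta)}\eps\kappa(\teta)|\nabla\teta|^2\Big)+\int_{t_1}^{t_2}\!\!\int_{\partial\Omega}\phi'(\teta)h_\eps .
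\end{equation}
We set $\Theta:=\int_\Omega\teta$, which is absolutely continuous in time, $v:=\eps\dot u$ and $z:=(v,e)$.
\end{definition}

\begin{remark}\label{rmk:adm}
The proof of \cite[Thm.\ 3]{R} concerns the weak energy solutions obtained by time discretization in \cite[Thm.\ 2]{R}, see \cite[Sec.\ 6.1]{R}. These are admissible. Indeed, testing the discrete heat equation by $\phi'(\teta^k_\tau)$ and using concavity gives the discrete form of \eqref{concave}. By \cite[Sec.\ 4]{R}, the discrete temperatures are bounded away from $0$ and converge strongly in $L^2(Q)$ and weakly in $L^2(0,T;H^1)$, and the sources converge strongly in $L^1$. The gradient term is lower semicontinuous, so \eqref{concave} follows. Similar inequalities enter the solution concept of \cite{W}.
\end{remark}

For $\tilde w\in H^1$, let $\calA(\tilde w)$ be the set of triples $(u,e,p)$ such that $u\in\BD(\Omega)$, $e\in L^2$, $p$ is a deviatoric measure on $\Omega\cup\Gamma_\Dir$, $E(u)=e+p$ in $\Omega$, and $p=(\tilde w-u)\odot\nu\,\mathcal H^{d-1}$ on $\Gamma_\Dir$. Such triples satisfy $\|u\|_\BD\le C(\|e\|_2+\|p\|_1+\|\tilde w\|_{H^1})$. The relation $(u,e,p)\in\calA(\tilde w)$ is closed under weak$^*$ convergence of the four entries \cite[Lemma 2.1]{DDM}. The self-equilibrated and the admissible stresses are
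\begin{align*}
\Sigma_0&:=\{\pi\in L^2:\ \ip\pi{E(\psi)}=0\text{ for all }\psi\in H^1_\Dir\},\\
\calS(t,\Theta)&:=\{\sigma\in\varrho(t)+\Sigma_0:\ \sigma_\dev\in K(\cdot,\Theta)\text{ a.e.}\}.
\end{align*}
We use the following stress-strain inequality, see \cite[Sec.\ 3]{DDM} and \cite[Thm.\ 3.10]{Sol}. Let $K_0(x)$ be a continuous yield set lying between two balls centered at $0$, with dissipation functional $\calR_0$. If $\pi\in\Sigma_0$ and $\pi_\dev\in K_0$ a.e., then $-\ip\pi e\le\calR_0(p)$ on $\calA(0)$. The choice $K_0=K(\cdot,\Theta)-\varrho_\dev(t)$ gives, for $\sigma\in\calS(t,\Theta)$ and $(u,e,p)\in\calA(\tilde w)$,
\begin{equation}\label{duality}
\langle\sigma_\dev\,|\,p\rangle:=\ip{\sigma-\varrho(t)}{E(\tilde w)-e}+\ip{\varrho_\dev(t)}{p}\le\calR(\Theta,p).
\end{equation}
Equality in \eqref{duality} for the rates is the usual weak form of the flow rule in \eqref{limit}.

The \emph{frozen system at time $t$} is the following system in a fast time $\tau$:
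\begin{equation}\label{frozen}
\begin{gathered}
\partial_\tau\teta-\Div(\kappa(\teta)\nabla\teta)=\rmR(\teta,q)+|q|^2+\bbD\partial_\tau e:\partial_\tau e-\teta\bbB:\partial_\tau e,\qquad E(v)=\partial_\tau e+q,\\
\rho\partial_\tau v=\Div(\sigma-\varrho(t)),\qquad \sigma=\bbD\partial_\tau e+\bbC e-\teta\bbB,\qquad \partial_q\rmR(\teta,q)+q\ni\sigma_\dev .
\end{gathered}
\end{equation}
Here $v\in L^2_\tau(H^1_\Dir)$, the functions $\teta,\partial_\tau e,q$ are square integrable, the heat flux vanishes on $\partial\Omega$, and the test functions are as in Definition \ref{def:adm}.

\begin{definition}\label{def:par}
A \emph{parametrized solution} of \eqref{limit} is a curve $(\sft,\sfT,\sfv,\sfu,\sfe,\sfp)$ on $[0,1]$, together with a closed set $Z\subset[0,1]$, with the properties below. We write $\sfz=(\sfv,\sfe)$ and $\sigma=\bbC\sfe-\sfT\bbB$.
\begin{itemize}
\item[(P1)] $\sft$ is Lipschitz, nondecreasing and onto $[0,T]$. The maps $\sfT>0$ and $\sfz$ are continuous, the latter in $L^2$, and $\sfp$ is Lipschitz for $\|\cdot\|_1$. Moreover $(\sfu,\sfe,\sfp)\in\calA(w(\sft))$ and $(\sfT,\sfv,\sfe,\sfp)(0)=(\Theta_0,v_0,e_0,p_0)$.
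\item[(P2)] On $Z$ we have $\sfv=0$ and $\sigma\in\calS(\sft,\sfT)$. The restrictions of $\sfT,\sfu,\sfe$ to $Z$ are Lipschitz, and that of $\log\sfT+\ip\bbB\sfe$ is nondecreasing. Almost everywhere on $Z$,
\begin{equation}\label{rates}
\langle\sigma_\dev\,|\,\sfp'\rangle=\calR(\sfT,\sfp'),\qquad
\sfT'+\sfT\ip\bbB{\sfe'}=\calR(\sfT,\sfp')+\sfh(\sft)\sft' .
\end{equation}
Derivatives are taken along $Z$, weakly$^*$ for $\sfu$ and $\sfp$.
\item[(P3)] On each $[s_1,s_2]\subset[0,1]\setminus Z$ the function $\sft$ is constant. There are a nondecreasing $\tau:[s_1,s_2]\to\R$ and a solution $(\teta^*,v^*,e^*,q^*)$ of the frozen system at that time, on $[\tau(s_1),\tau(s_2)]$, such that
\[
(\sfT,\sfv,\sfe)(s)=\Big(\int_\Omega\teta^*,v^*,e^*\Big)(\tau(s)),\qquad \sfp(s)=\sfp(s_1)+\int_{\tau(s_1)}^{\tau(s)}q^* .
\]
If $\tau(s_1)=\tau(s_2)$, this means that the curve is constant on $[s_1,s_2]$.
\item[(P4)] Let $J$ be the at most countable set of $t$ for which $\sft^{-1}(t)$ is not a single point. For $t\notin J$ this point lies in $Z$, and $(\Theta,u,e,p,\sigma)(t)$ denotes the value of the curve there. For every $s$,
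\begin{multline*}
\Big[\tfrac12\|\sfz\|^2+\sfT-\ip{\varrho(\sft)}\sfe-\ip{\varrho_\dev(\sft)}\sfp\Big]_0^s\\
=\int_0^{\sft(s)}\big(\sfh+\ip{\sigma-\varrho}{E(\dot w)}-\ip{\dot\varrho}e-\ip{\dot\varrho_\dev}p\big)\dd t .
\end{multline*}
\end{itemize}
The solution is \emph{regular} if it is constant on every $\sft^{-1}(t)$ and the resulting map $(\Theta,u,e,p)$ is absolutely continuous on $[0,T]$.
\end{definition}

Thus the total energy balance is exact, also across jumps, and viscosity produces no heat on $Z$.

\subsection{Convergence results}
\begin{maintheorem}\label{th1}
Let $\eps_k\downarrow0$, and let $(\teta_k,u_k,e_k,p_k)$ be admissible solutions of \eqref{sys} with $\eps=\eps_k$. Along a subsequence there are increasing homeomorphisms $\sft_k:[0,1]\to[0,T]$ and a parametrized solution such that
\[
(\sft_k,\Theta_k\circ\sft_k,z_k\circ\sft_k)\to(\sft,\sfT,\sfz)\quad\text{in }C([0,1];\R^2\times L^2),
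\]
and $(u_k,p_k)\circ\sft_k\to(\sfu,\sfp)$ weakly$^*$ at every $s$. For every $t\notin J$,
\[
\Theta_k(t)\to\Theta(t),\qquad(\eps_k\dot u_k(t),e_k(t))\to(0,e(t))\text{ in }L^2,\qquad(u_k(t),p_k(t))\to(u(t),p(t))\text{ weakly}^* .
\]
Finally, $\teta_k\to\Theta$ strongly in $L^r(Q)$ for every $r<\mu+1+\frac2d$.
\end{maintheorem}

We call the initial data \emph{stable} if $v_0=0$ and $\bbC e_0-\Theta_0\bbB\in\calS(0,\Theta_0)$. We call them \emph{well prepared} if, in addition, $\int_\Omega\log\teta^0_\eps\to\log\Theta_0$. In the latter case the proof gives $0\in Z$.

Let $\kappa_0:=\inf\kappa$, and let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$. For $\pi\in\Sigma_0$ put
\[
\|\pi\|_*^2:=\min\{\ip{\bbC^{-1}\tilde\pi}{\tilde\pi}:\ \tilde\pi\in\Sigma_0\cap(\pi+\R I)\}.
\]
The divergence maps $H^1_\Dir$ onto $L^2$, or onto the functions with zero mean if $\Gamma_\Neu=\emptyset$. Hence $\|\pi\|_*\le C\|\pi_\dev\|_2$, and the following numbers are finite:
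\begin{equation}\label{critical}
\sigma_*:=\frac1\delta\sup_{t,\,\Theta}\ \sup_{\sigma\in\calS(t,\Theta)}\|\sigma-\varrho(t)\|_*,\qquad
\Theta_{\rm c}:=\frac{(1+\gamma)^2}4\max\Big\{\sigma_*^2,\frac{C_R^2}{\lambda_1\kappa_0}\Big\}.
\end{equation}
They do not depend on $\bbB$, $\bbD$, $\rho$ or $w$.

\begin{maintheorem}\label{th2}
Consider a limit given by Theorem \ref{th1}. If $s\in Z$ and $\sfT(s)>\Theta_{\rm c}$, then no jump starts at $s$: the curve is constant on $\{s'\ge s:\sft(s')=\sft(s)\}$. The limit is regular in each of the following cases.
\begin{itemize}
\item[(i)] $\bbB=0$, $K$ does not depend on $\teta$, and the initial data are stable.
\item[(ii)] The initial data are well prepared and $\sfT>\Theta_{\rm c}$ on $Z$. For well-prepared data this inequality holds as soon as $\Theta_0$ exceeds a constant independent of the initial data.
\end{itemize}
In both cases $(\Theta_k,\eps_k\dot u_k,e_k)\to(\Theta,0,e)$ uniformly on $[0,T]$, $\sigma(t)\in\calS(t,\Theta(t))$ for every $t$, and
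\begin{equation}\label{realtime}
\langle\sigma_\dev\,|\,\dot p\rangle=\calR(\Theta,\dot p),\qquad\dot\Theta+\Theta\ip\bbB{\dot e}=\calR(\Theta,\dot p)+\sfh\qquad\text{a.e.\ in }(0,T).
\end{equation}
\end{maintheorem}

In case (i), global stability follows from \eqref{duality}. Integrating \eqref{realtime} gives the energy balance of perfect plasticity and the heat balance of \cite[Thm.\ 3]{R}. So the conclusion of that theorem holds for every $\beta>0$. The next result shows that it fails for $\beta=0$, even when $\gamma=0$, and that the factor $(1+\gamma)^2/4$ in \eqref{critical} cannot be lowered.

\begin{maintheorem}\label{th3}
Let $\gamma\ge0$ and $\eta>0$. There are data with $\bbB_\eps\equiv\bbB$ and no forces or heat sources, well-prepared initial data with $\Theta_0>(1-\eta)\Theta_{\rm c}$, and admissible solutions such that every limit is discontinuous at $t=0$ and
\[
\liminf_{\eps\downarrow0}\ \eps\iint_Q|\dot p_\eps|^2>0 .
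\]
\end{maintheorem}

In this example the maximum in \eqref{critical} is attained by its first entry. We do not know whether the second entry is optimal.

\section{\bf A priori estimates}\label{s:3}
We consider admissible solutions and drop their index $\eps$. The total energy is $\calE:=\frac12\|z\|^2+\Theta$. Set
\[
P_{\rm c}:=\frac1\eps\int_\Omega\kappa(\teta)|\nabla\log\teta|^2,\qquad P:=P_{\rm c}+\int_\Omega\frac\xi\teta,\qquad\ell:=\int_\Omega\log\teta,
\]
\[
S:=\ell+\ip{\bbB_\eps}e,\qquad\hat S:=\log\Theta+\ip{\bbB_\eps}e,\qquad j:=\hat S-S=\log\Theta-\ell\ge0 .
\]
By \eqref{concave} with $\phi=\log$, the function
\begin{equation}\label{entropy}
t\mapsto S(t)-\int_0^t\Big(P+\int_\Omega\frac{H_\eps}\teta+\int_{\partial\Omega}\frac{h_\eps}\teta\Big)\quad\text{is nondecreasing}
\end{equation}
after modification on a null set. We take $S$ left-continuous on $(0,T]$ and keep its value at $0$. This defines $\ell$ and $j$ at every time. The Cauchy--Schwarz inequality gives
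\begin{equation}\label{CS}
\|\dot e\|_1+\|\dot p\|_1\le C(\Theta P/\eps)^{1/2}.
\end{equation}

Fix $\alpha\in(0,1)$ and $\varsigma\in(0,\frac2d)$ so close to the right endpoints that
\[
\mu+\alpha+\varsigma>2,\qquad2\alpha+\varsigma>2 .
\]
In particular $\mu+\varsigma>1$. Define
\[
\calG:=\int_\Omega\kappa(\teta)(1+\teta^\alpha)|\nabla\log\teta|^2,\qquad
\Xi:=\|\dot p\|_1+\eps\|\dot e\|_2^2+\eps\|\dot p\|_2^2+\calG/\eps .
\]

\begin{lemma}\label{l:tail}
Let $\alpha'\in\{0,\alpha\}$, $\eta\in(0,1]$ and $a>0$. At a.e.\ time at which $|\{\teta\le a\}|\ge\eta/2$,
\begin{align}
\int_{\{\teta>(1+\eta)a\}}\teta^{\mu+\alpha'+\varsigma}&\le C_\eta\Big(\int_{\{\teta>a\}}\teta\Big)^\varsigma\int_\Omega\kappa(\teta)\teta^{\alpha'}|\nabla\log\teta|^2,\label{tail}\\
\int_{\{\teta>(1+\eta)a\}}\teta&\le C_\eta\,a^{1-\mu-\varsigma}\Big(\int_{\{\teta>a\}}\teta\Big)^\varsigma\eps P_{\rm c}.\label{tail1}
\end{align}
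\end{lemma}
\begin{proof}
Let $f=(\teta^{(\mu+\alpha')/2}-a^{(\mu+\alpha')/2})^+$. The left-hand side of \eqref{tail} is at most
\[
C_\eta\int_\Omega f^2\teta^\varsigma\le C_\eta\|f\|_{2/(1-\varsigma)}^2\Big(\int_{\{\teta>a\}}\teta\Big)^\varsigma .
\]
Since $f$ vanishes on a set of measure at least $\eta/2$, the Sobolev--Poincar\'e inequality gives \eqref{tail}. The case $\alpha'=0$ implies \eqref{tail1}.
\end{proof}

\begin{lemma}[First a priori estimate]\label{l:cond}
Suppose that $\calE\le M$ on an interval $[0,t^*]$, where $t^*$ may depend on $\eps$. On this interval, with constants depending on $M$,
\begin{equation}\label{cond}
\begin{gathered}
\Theta\ge c,\qquad\|\teta-\Theta\|_2^2\le C\calG,\qquad\int_\Omega\teta^{\mu+\alpha+\varsigma}\le C(1+\calG),\\
\Big|\frac{\dd\hat S}{\dd t}\Big|\le C(\Xi+\sfh_\eps),\qquad\int_0^{t^*}\Xi\le C .
\end{gathered}
\end{equation}
Moreover, as $\eps\downarrow0$, uniformly in $0\le t_1\le t_2\le t^*$,
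\begin{align}
\big[\calE-\ip\varrho e\big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\big(\sfh+\ip{\varrho_\dev}{\dot p}-\ip{\dot\varrho}e+\ip{\bbC e-\Theta\bbB-\varrho}{E(\dot w)}\big)+o(1),\label{law1}\\
[S]_{t_1}^{t_2}&\ge\int_{t_1}^{t_2}(P+\sfh_\eps/\Theta)-o(1).\label{law2}
\end{align}
\end{lemma}
\begin{proof}
The bound $\Theta\ge c$ follows from $\hat S\ge S\ge S(0)\ge-C$.

Choose $\chi\in C^1(0,\infty)$ with $\chi=1$ on $(0,2]$, $0\le r\chi'(r)\le\alpha\chi(r)$, and $\chi(r)=cr^\alpha$ for large $r$. For $N\ge2M$ let $\phi'(\teta)=\chi(\teta/N)/\teta$, with $\phi=\log$ on $(0,2N]$. Write $\chi$ for $\chi(\teta/N)$. Then $-\phi''\ge(1-\alpha)\chi/\teta^2$, and \eqref{concave} gives
\[
\iint\chi\Big(\frac{1-\alpha}\eps\kappa|\nabla\log\teta|^2+\frac\xi\teta\Big)\le\Big[\int_\Omega\phi(\teta)+\ip{\bbB_\eps}e\Big]_0^t+\iint(\chi-1)\bbB_\eps:\dot e .
\]
The right-hand side is finite. Its first term is at most $C_{M,N}$, because $\log\teta\le\phi(\teta)\le C_N(1+\teta)$. For the second we use
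\[
(\chi-1)|\bbB_\eps:\dot e|\le\frac{\chi\xi}{2\teta}+\frac C\eps\,\teta\chi\,1_{\{\teta>2N\}},\qquad
\int_{\{\teta>2N\}}\teta\chi\le CN^{1-\mu-\varsigma}M^\varsigma\int_\Omega\chi\kappa|\nabla\log\teta|^2 ,
\]
where the last inequality comes from \eqref{tail} with $a=N$, $\eta=1$. For large $N$ both contributions are absorbed, and we obtain $\int_0^{t^*}\calG\le C\eps$.

The third bound in \eqref{cond} follows from \eqref{tail}. For the second, apply Poincar\'e's inequality to $\min\{\teta,2N\}$ and \eqref{tail} to $(\teta-2N)^+$. Testing \eqref{heat} by $1$ now gives
\[
\Theta\frac{\dd\hat S}{\dd t}=\sfh_\eps+\int_\Omega\xi-\int_\Omega(\teta-\Theta)\bbB_\eps:\dot e\ \ge\ \frac12\int_\Omega\xi-C\frac\calG\eps .
\]
Since $\hat S$ is bounded, the last two bounds in \eqref{cond} follow.

Testing \eqref{mom} by $\dot u-\dot w_\eps$, \eqref{flow} by $\dot p$ and \eqref{heat} by $1$, we find
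\[
[\calE]_0^t=\int_0^t\big(\sfh_\eps+\ip{\varrho_\eps}{\dot e+\dot p}+\ip{\sigma-\varrho_\eps}{E(\dot w_\eps)}\big)+\mathcal I(\dot w_\eps),\quad
\mathcal I(\psi):=\rho\eps\Big([\ip v\psi]_0^t-\int_0^t\ip v{\dot\psi}\Big).
\]
We always have $|\mathcal I(\psi)|\le C\eps\|\psi\|_{W^{1,1}(0,T;L^2)}$. If $\psi$ takes values in $H^1_0$, then \eqref{mom} also gives $|\mathcal I(\psi)|\le C\|\psi\|_{L^2(0,T;H^1)}$. Split
\[
\dot w_\eps=(1-\varphi)\dot w_\eps+(\varphi\dot w_\eps-\psi)+\psi,\qquad\varphi\in C_c^\infty(\Omega),\quad\psi\in C^1([0,T];H^1_0).
\]
Then $\limsup_\eps\sup_t|\mathcal I(\dot w_\eps)|\le C\|1-\varphi\|_3+C\|\varphi\dot w-\psi\|_{L^2(0,T;H^1)}$, which can be made arbitrarily small. By \eqref{cond}, $\sigma-(\bbC e-\Theta\bbB)\to0$ and $\eps^{1/2}\dot p$ is bounded in $L^2(0,t^*;L^2)$. Integrating $\ip{\varrho_\eps}{\dot e}$ by parts and using \eqref{loads}, we obtain \eqref{law1}.

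Finally, $f=(1-\Theta/\teta)^+$ satisfies $0\le f\le1$ and $\|f\|_{H^1}^2\le C\calG$. So $f$ and its trace tend to $0$ in measure. Since $1/\teta\ge(1-f)/\Theta$ and the sources are equi-integrable, \eqref{entropy} gives \eqref{law2}.
\end{proof}

\begin{proposition}[Second a priori estimate]\label{p:energy}
There is $M$ such that $\calE\le M$ on $[0,T]$ for all small $\eps$. Hence Lemma \ref{l:cond} applies with $t^*=T$.
\end{proposition}
\begin{proof}
Apart from Lemma \ref{l:cond}, only the lower bound on $\kappa$ is used, so we may suppose that $\mu\le1$. Set $\bbE:=\bbC^{-1}(\bbB-c_BI)$ and $b:=\|\bbE\|$. Here $c_B=0$ if $\Gamma_\Neu\ne\emptyset$, and otherwise $c_B$ is chosen so that $\int_\Omega\tr\bbE=0$. In both cases
\begin{equation}\label{E}
\ip\bbB\bbE=b^2,\qquad\ip\bbB e=\ip{\bbC\bbE}e+c_B\int_\Omega\Div w_\eps .
\end{equation}

Fix a small $\eta>0$. Divide $[0,T]$ into finitely many intervals $[t_0,t_1]$ with $(1+d|c_B|)\int_{t_0}^{t_1}\|\dot w\|_{H^1}\le\eta/2$. By induction, assume that $\calE\le M_0$ on $[0,t_0]$ for small $\eps$. Suppose that, along a sequence $\eps\downarrow0$, the energy first reaches $M>M_0$ at a time $t^*\in(t_0,t_1]$. We derive a contradiction for large $M$. All time integrals below are over subsets of $(t_0,t^*)$. The constants $C$ do not depend on $\eta$ or $M$, and $C_\eta$ does not depend on $M$. By \eqref{law1} and \eqref{entropy},
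\begin{equation}\label{start}
M\le M_0+C\sqrt M+C\eta M+\int\ip{\varrho_\dev}{\dot p}+o(1),\qquad\int P\le[S]_{t_0}^{t^*}\le C\sqrt M .
\end{equation}

\emph{Step 1: a reference temperature.} Define $\Theta_*$, $\Theta^\sharp$ and $y$ by
\[
\log\Theta_*+b^2\Theta_*=S-c_B\int_\Omega\Div w(t_0),\qquad\Theta^\sharp:=\max\{\Theta_*,\eta\sqrt M\},\qquad y:=\ell-\log\Theta^\sharp .
\]
For small $\eps$, \eqref{E} gives
\begin{equation}\label{ref}
|\ell+\ip{\bbC\bbE}e-\log\Theta_*-b^2\Theta_*|\le\eta .
\end{equation}
Thus $b^2\Theta_*\le\log(\mathrm e^\eta\Theta/\Theta_*)+b\|e\|$. Multiplying by $\Theta_*$ and using $\log r\le r-1$, we find
\[
\Theta_*+\tfrac12b^2\Theta_*^2\le\mathrm e^\eta\Theta+\tfrac12\|e\|^2\le\mathrm e^\eta M .
\]
The left-hand side is nondecreasing, and its a.e.\ derivative is $\Theta_*\dot S\ge\Theta_*P$. Therefore
\begin{equation}\label{budget}
\int\Theta^\sharp P\le(1+C\eta)M .
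\end{equation}
For $L\ge1$ we cover $(t_0,t^*)$ by
\[
T_1=\{\eps P>L\},\qquad T_2=\{\eps P\le L,\ y<2\eta\},\qquad T_3=\{y\ge2\eta\}.
\]
By \eqref{CS} and \eqref{start},
\begin{equation}\label{T1}
\int_{T_1}(\|\dot e\|_1+\|\dot p\|_1)\le C\sqrt{M/L}\int P\le CML^{-1/2}.
\end{equation}

\emph{Step 2: the set $T_2$.} Let $a\le2\Theta$ be a median of $\teta$. We have $|\teta-a|\le C(\teta+a)^{1-\mu/2}|\teta^{\mu/2}-a^{\mu/2}|$ and $H^1\subset L^{2/\mu}$. The H\"older and Sobolev--Poincar\'e inequalities give
\begin{equation}\label{L1}
\|\teta-\Theta\|_1\le C\Theta^{1-\mu/2}(\eps P)^{1/2}.
\end{equation}
Consequently, if $\eps P\le L$ and $\Theta\to\infty$, then $\log(\teta/\Theta)\to0$ in measure, while its gradient is bounded in $L^2$. So it tends to $0$ in $L^1$, and $j\to0$. For $M$ large in terms of $\eta$ and $L$, at a.e.\ time in $T_2$ we thus have $\Theta\le\eta\sqrt M$ or $j\le\eta$. In either case
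\begin{equation}\label{T2bound}
\Theta\le\mathrm e^{3\eta}\Theta^\sharp\quad\text{on }T_2 .
\end{equation}
Now take $a=\mathrm e^{4\eta}\Theta^\sharp$, so that $|\{\teta\le a\}|\ge\eta/2$ on $T_2$. Where $\teta\le(1+\eta)a$, condition \eqref{safe} gives $\varrho_\dev:\dot p\le(1-\delta)\mathrm e^{5\eta}\Theta^\sharp\xi/\teta$. On the complement, by \eqref{tail1},
\[
\int_{\{\teta>(1+\eta)a\}}|\dot p|\le\Big(\frac P\eps\int_{\{\teta>(1+\eta)a\}}\teta\Big)^{1/2}\le C_\eta(\Theta^\sharp)^{(1-\mu)/2}P\le\eta\Theta^\sharp P
\]
for large $M$. With \eqref{budget} we obtain
\begin{equation}\label{T2}
\int_{T_2}\ip{\varrho_\dev}{\dot p}\le(1-\delta+C\eta)M .
\end{equation}

\emph{Step 3: the set $T_3$.} If $b=0$, this set is empty by \eqref{ref}. Let $b>0$. On $\{y\ge\eta\}$, \eqref{ref} gives $\ip{\bbC\bbE}e\le b^2\Theta^\sharp$, and $\Theta\ge\mathrm e^\eta\Theta^\sharp\ge\eta\sqrt M$. Hence, on this set,
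\[
\ip{\Theta\bbB-\bbC e}\bbE\ge b^2(1-\mathrm e^{-\eta})\Theta,\qquad\|\Theta\bbB-\bbC e\|_2\le C_\eta\Theta .
\]
Consider the fields $E(\psi)+q$, with $\psi\in C^1(\overline\Omega)\cap H^1_\Dir$ and $q\in L^\infty$ deviatoric. Their orthogonal complement in $L^2$ is $\R I$ if $\Gamma_\Neu=\emptyset$, and is trivial otherwise. So they approximate $\bbE$. We can therefore fix $\psi$ and $q$, depending on $\eta$ but not on $M$, such that $\ip{\Theta\bbB_\eps-\bbC e}{E(\psi)+q}\ge c_\eta\Theta$ on $\{y\ge\eta\}$.

Put $m:=\rho\ip v\psi$. Testing \eqref{mom} by $\psi$ and using $|\sigma_\dev|\le C_R+\eps|\dot p|$, we get
\[
\ip{\Theta\bbB_\eps-\bbC e}{E(\psi)+q}\le\eps\dot m+C_\eta\big(1+\eps\|\dot e\|_1+\eps\|\dot p\|_1+\|\teta-\Theta\|_1\big).
\]
By \eqref{CS}, \eqref{L1} and Young's inequality, for large $M$,
\begin{equation}\label{accel}
c_\eta\Theta/\eps\le\dot m+C_\eta M^{1-\mu}P\quad\text{on }\{y\ge\eta\}.
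\end{equation}
Let $\Psi\in C^1(\R;[0,1])$ vanish on $(-\infty,\eta]$ and equal $1$ on $[2\eta,\infty)$. The function $y+\ip{\bbB_\eps}e=S-\log\Theta^\sharp$ has variation at most $C\sqrt M$, and $|m|\le C_\eta\sqrt M$. Integration by parts gives
\[
\int\Psi(y)\dot m\le C_\eta M+C_\eta\int_{T_1\cup T_2}|m|\,\|\dot e\|_1 .
\]
By \eqref{T1}, the integral over $T_1$ is at most $C_\eta M^{3/2}L^{-1/2}$. Poincar\'e's inequality in $\BD$ gives $|m|\le C_\eta\eps(\|\dot e\|_1+\|\dot p\|_1+\|\dot w_\eps\|_{H^1})$, so that $|m|\,\|\dot e\|_1\le C_\eta(\Theta P+\eps\|\dot w_\eps\|_{H^1}^2)$. By \eqref{T2bound} and \eqref{budget}, the integral over $T_2$ is at most $C_\eta M$. We multiply \eqref{accel} by $\Psi(y)$, integrate, and use \eqref{CS}:
\begin{equation}\label{T3}
\int_{T_3}\|\dot p\|_1\le C\Big(\int_{T_3}\frac\Theta\eps\Big)^{1/2}\Big(\int P\Big)^{1/2}\le C_\eta M\big(L^{-1/4}+M^{-1/4}+M^{-\mu/2}\big).
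\end{equation}

Insert \eqref{T1}, \eqref{T2} and \eqref{T3} in \eqref{start} and let $\eps\downarrow0$. This gives
\[
\delta\le M_0/M+C\eta+C_\eta\big(L^{-1/4}+M^{-1/4}+M^{-\mu/2}\big),
\]
which is false if we choose first $\eta$ small, then $L$ large, and then $M$ large.
\end{proof}

The last estimate compares the entropy production with the dissipation at a constant temperature.

\begin{lemma}[Third a priori estimate]\label{l:key}
Let $\bT$ range in a compact subset of $(0,\infty)$, and set
\[
Y:=\Theta-\bT-\bT\log(\Theta/\bT)+\bT j,\quad\text{which equals }\int_\Omega\big(\teta-\bT-\bT\log(\teta/\bT)\big)\text{ a.e.}
\]
There is a constant $\Lambda$ such that, a.e.\ in $(0,T)$,
\begin{equation}\label{key}
\big(1-\Lambda\sqrt{2Y}\big)\,\calR(\bT,\dot p)\le\bT P .
\end{equation}
If $4\lambda_1\kappa_0\bT>(1+\gamma)^2C_R^2$, then \eqref{key} holds with any $\Lambda>(1+\gamma)\bT^{-1/2}$ at the times when $Y\le Y_0$. The number $Y_0>0$ is locally uniform in $(\bT,\Lambda)$.
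\end{lemma}
\begin{proof}
Let $f:=\min\{1,(1+\gamma)|\log(\teta/\bT)|\}$. By \eqref{hypR} and $1-r\le\min\{1,|\log r|\}$,
\[
\rmR(\bT,\dot p)-\frac\bT\teta\,\rmR(\teta,\dot p)\le f\,\rmR(\bT,\dot p).
\]
It suffices to find $f_1$ with
\begin{equation}\label{f1}
0\le f_1\le1,\qquad f\le\Lambda\sqrt{2Y}+f_1,\qquad C_R^2\int_\Omega\teta f_1^2\le4\bT^2\eps P_{\rm c}.
\end{equation}
Indeed, the Cauchy--Schwarz inequality then gives $C_R\int_\Omega f_1|\dot p|\le\bT\big(P_{\rm c}+\eps\int_\Omega|\dot p|^2/\teta\big)$, and \eqref{key} follows.

For the first claim take $f_1=(f-\Lambda\sqrt{2Y})^+$. Since $\|f\|_2^2\le CY$, we have $|\{f_1>0\}|\le C\Lambda^{-2}\le\frac12$ for large $\Lambda$. Hence $\|f_1\|_2^2\le C\Lambda^{-1}\|f_1\|_4^2\le C\Lambda^{-1}\eps P_{\rm c}$. Splitting $\Omega$ at $\teta=2N$, with $N\ge2M$, and using \eqref{tail1}, we find
\[
\int_\Omega\teta f_1^2\le C\big(N\Lambda^{-1}+N^{1-\mu-\varsigma}\big)\eps P_{\rm c}.
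\]
Choose $N$ large and then $\Lambda$ large.

For the second claim take $f_1=\min\{1,(1+\gamma)|\log\teta-\ell|\}$. By Jensen's inequality, $r=\ell-\log\bT$ satisfies $\bT(\mathrm e^r-1-r)\le Y$. So $(1+\gamma)|r|\le\Lambda\sqrt{2Y}$ for small $Y$, which gives the second condition in \eqref{f1}. Let $a=(1+\eta)\bT$, so that $\int_{\{\teta>a\}}\teta\le C_\eta Y$. Poincar\'e's inequality and \eqref{tail1} give
\[
\int_\Omega\teta f_1^2\le\Big(\frac{(1+\eta)^2(1+\gamma)^2\bT}{\lambda_1\kappa_0}+C_\eta Y^\varsigma\Big)\eps P_{\rm c}.
\]
Choose $\eta$ small and then $Y_0$ small.
\end{proof}

\section{\bf Proof of Theorem \ref{th1}}\label{s:4}
We index the data by $k$ and do not relabel subsequences.

\smallskip\noindent\emph{Step 0: reparametrization.} Let
\[
\calV(t):=\int_0^t\big(1+\sfh+\|\dot w\|_{H^1}+\|\dot\varrho\|_2+\|\dot\varrho_\dev\|_\infty\big),\qquad
s_k(t):=\frac1{L_k}\Big(\calV(t)+\int_0^t\Xi_k\Big),
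\]
where $L_k\in[T,C]$ is such that $s_k(T)=1$. Set $\sft_k:=s_k^{-1}$. The maps $\sft_k$, $\calV\circ\sft_k$ and $p_k\circ\sft_k$ are equi-Lipschitz, the last one in $L^1$. So $\sft_k\to\sft$, and $p_k\circ\sft_k\to\bar\sfp$ weakly$^*$ as measures on $\overline\Omega$, uniformly in $s$. Let $\sfp$ be the restriction of $\bar\sfp$ to $\Omega\cup\Gamma_\Dir$. By \eqref{cond} and \eqref{law1}, the functions $\hat S_k$ and $\calE_k-\ip\varrho{e_k}$ are equi-Lipschitz in $s$ up to a uniform $o(1)$. We may suppose that they converge uniformly too.

On a time interval starting at $t_k$ we shall use the fast time $\tau=(t-t_k)/\eps_k$, and write $q_k:=\partial_\tau p_k$. Then
\begin{equation}\label{fast}
L_k\dd s_k\ge\Xi_k\dd t=\big(\|q_k\|_1+\|\partial_\tau e_k\|_2^2+\|q_k\|_2^2+\calG_k\big)\dd\tau,\qquad\int\|\partial_\tau w_k\|_{H^1}^2\dd\tau\le C\eps_k .
\end{equation}
By Korn's inequality, $v_k$ is bounded in $L^2_\tau(H^1)$. By \eqref{mom}, $\partial_\tau v_k$ is bounded in $L^2_\tau((H^1_\Dir)^*)$ on intervals of bounded length. We call $[\sft_k]_{s_1}^{s_2}/\eps_k$ the \emph{duration} of $[s_1,s_2]$.

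\smallskip\noindent\emph{Step 1: intervals without dissipation.}
Let $I_k\subset[0,T]$ be intervals of length $c\eps_k$ that shrink to $t$ and satisfy $|s_k(I_k)|\to0$. Suppose that $t_k\in I_k$, $z_k(t_k)\rightharpoonup(v,e)$ and $\Theta_k(t_k)\to\Theta$. We claim that
\begin{equation}\label{rest}
v=0,\qquad\bbC e-\Theta\bbB\in\calS(t,\Theta),\qquad\inf_{I_k}j_k\to0 .
\end{equation}
By \eqref{fast}, on $(0,c)$ we have $\partial_\tau e_k,q_k\to0$ in $L^2_\tau(L^2)$, $v_k\to0$ in $L^2_\tau(H^1)$, and $\calG_k\to0$ in $L^1$. The bound on $\partial_\tau v_k$ then gives $v=0$. The oscillations of $e_k$ and $\hat S_k$ tend to $0$, hence so does that of $\Theta_k$. Therefore $\teta_k\to\Theta$ and $\sigma_k\rightharpoonup\bbC e-\Theta\bbB$ in $L^2_\tau(L^2)$. Passing to the limit in \eqref{mom} and in $(\sigma_k)_\dev-q_k\in K(\cdot,\teta_k)$ proves the second claim. Finally, choose times at which $\calG_k\to0$. At these times $\teta_k\to\Theta$ and $\log\teta_k-\ell_k\to0$ in $L^2$, so $j_k\to0$.

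\smallskip\noindent\emph{Step 2: weak compactness.}
Let $s^1_k\le s^2_k$ have the same limit. We show that the increments of $\Theta_k\circ\sft_k$ and $z_k\circ\sft_k$ over $[s^1_k,s^2_k]$ tend to $0$, the latter weakly. We may argue along subsequences.

If the duration tends to $0$, this follows from the bounds on $\partial_\tau e_k$ and $\partial_\tau v_k$ and from the convergence of $\hat S_k$. If it is bounded below, Step 1 applies at both ends. Let $(\Theta^i,0,e^i)$ be the limits there, with stresses $\sigma^i$. Then $\sigma^2-\sigma^1\in\Sigma_0$ has bounded deviatoric part, and it is orthogonal to the increment of $e_k+p_k-E(w_k)$. The increment of $p_k$ tends to $0$ in $L^1$, and that of $\hat S_k$ tends to $0$. Hence
\[
0=\ip{\sigma^2-\sigma^1}{e^2-e^1}=\|e^2-e^1\|^2+(\Theta^2-\Theta^1)\log(\Theta^2/\Theta^1),
\]
and the two limits agree.

By the Arzel\`a--Ascoli argument, $\Theta_k\circ\sft_k\to\sfT$ and $z_k\circ\sft_k\rightharpoonup\sfz$ uniformly, with $\sfT$ continuous and $\sfz$ weakly continuous. The properties of $\calA$ give $u_k\circ\sft_k\to\sfu$ weakly$^*$ and $(\sfu,\sfe,\sfp)\in\calA(w(\sft))$. The energies converge uniformly to a continuous function. So the \emph{defect}
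\[
\df(s):=\lim_k\tfrac12\|z_k(t_k)-\sfz(s)\|^2,\qquad\text{where }s_k(t_k)\to s,
\]
exists and does not depend on the choice of $t_k$. Note that $\df(0)=0$.

We may assume that the duration of each interval with rational endpoints has a limit in $[0,\infty]$. Let $U$ be the union of the interiors, relative to $[0,1]$, of those with finite limit, and let $Z:=[0,1]\setminus U$. Then $\sft$ is locally constant on $U$. By a diagonal argument, every $s\in Z$ lies in intervals that shrink to $s$ and whose durations tend to infinity. By \eqref{rest}, for $s\in Z$,
\begin{equation}\label{Z}
\sfv(s)=0,\quad\sigma(s)\in\calS(\sft(s),\sfT(s)),\quad\text{and there are $t_k$ with }s_k(t_k)\to s,\ j_k(t_k)\to0 .
\end{equation}
For well-prepared data \eqref{Z} also holds at $s=0$, and we add $0$ to $Z$. Since $\hat S_k(t)\ge S_k(t_k)$ for $t\ge t_k$, the function $\log\sfT+\ip\bbB\sfe$ is nondecreasing on $Z$.

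\smallskip\noindent\emph{Step 3: the frozen system.}
Let $[s_1,s_2]\subset U$. Its duration is bounded, so $\sft_k([s_1,s_2])$ lies in a subinterval of $[0,T]$ of length $N\eps_k$, with $N$ fixed. We use the fast time on it. Let $\tau_k(s)\in[0,N]$ correspond to $\sft_k(s)$. By Helly's theorem we may assume that $\tau_k\to\tau$ pointwise.

By \eqref{cond} and \eqref{fast}, $\teta_k$ is bounded in $L^{\mu+\alpha+\varsigma}$ and $\log\teta_k$ in $L^2_\tau(H^1)$. We have
\[
\kappa|\nabla\teta_k|=(\kappa\teta_k^{2-\alpha})^{1/2}\big(\kappa\teta_k^\alpha|\nabla\log\teta_k|^2\big)^{1/2},\qquad 2-\alpha<\alpha+\varsigma,
\]
so the heat flux is bounded in $L^r$ for some $r>1$. By \eqref{heat}, $\partial_\tau\teta_k$ is bounded in $L^1_\tau((W^{1,\infty})^*)$. The Aubin--Lions--Simon lemma gives $\teta_k\to\teta^*>0$ in $L^1$, hence in $L^2\cap L^{\mu+1}$. The flux is the gradient of a primitive of $\kappa$ evaluated at $\teta_k$, so it converges weakly to $\kappa(\teta^*)\nabla\teta^*$.

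Further, $z_k\rightharpoonup z^*=(v^*,e^*)$ uniformly in $\tau$, $q_k\rightharpoonup q^*$ in $L^2$, and $(\sigma_k)_\dev-q_k\rightharpoonup\zeta\in K(\cdot,\teta^*)$. The limit satisfies the linear equations in \eqref{frozen} and $\zeta+q^*=\sigma^*_\dev$. Subtracting \eqref{heat}, tested by $1$, from \eqref{law1}, we get on $(\tau_k(s_1),\tau_k(s_2))$
\begin{multline*}
\big[\tfrac12\|z_k\|^2\big]+\iint\big(\bbD\partial_\tau e_k:\partial_\tau e_k+|q_k|^2+\rmR(\teta_k,q_k)\big)\\
=\iint\big(\teta_k\bbB_k:\partial_\tau e_k+\varrho(\sft(s_1)):(\partial_\tau e_k+q_k)\big)+o(1).
\end{multline*}
Testing the limit momentum balance by $v^*$ gives the same identity for the limit, with $\zeta:q^*$ in place of $\rmR$. The right-hand sides converge. By \eqref{hypR} and convexity, $\liminf_k\iint\rmR(\teta_k,q_k)\ge\iint\rmR(\teta^*,q^*)$. Subtracting the two identities, we obtain
\begin{equation}\label{fastdefect}
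[\df]_{s_1}^{s_2}+c\limsup_k\iint\big(|\partial_\tau(e_k-e^*)|^2+|q_k-q^*|^2\big)+\iint\big(\rmR(\teta^*,q^*)-\zeta:q^*\big)\le0 .
\end{equation}
Both integrands are nonnegative. Hence $\df$ is nonincreasing on each component of $U$.

Once we know that $\df\equiv0$, \eqref{fastdefect} gives $\zeta\in\partial_q\rmR(\teta^*,q^*)$ and the strong convergence of the rates. The right-hand side of the heat equation then converges in $L^1$, the external sources vanishing by equi-integrability. In particular $\Theta_k$ converges uniformly in $\tau$ to $\int_\Omega\teta^*$, and (P3) follows.

\smallskip\noindent\emph{Step 4: the relative entropy inequality.}
Fix $s\in Z$, $s'>s$, and $t_k$ as in \eqref{Z}. Let $\bT,\bar e,\bar\sigma,\bar\varrho$ be the values at $s$ of $\sfT,\sfe,\sigma,\varrho(\sft)$. Set
\[
A:=[\calV\circ\sft]_s^{s'},\qquad\omega:=\sup_{[s,s']}\big(\|\sfe-\bar e\|+|\sfT-\bT|\big).
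\]
For $t\in[t_k,\sft_k(s')]$ let $Y_k$ be as in Lemma \ref{l:key}, and define
\[
X_k:=\tfrac12\|z_k-(0,\bar e)\|^2+Y_k,\qquad D_k:=\int_{t_k}^t\calR(\bT,\dot p_k),\qquad W_k:=D_k-\ip{\bar\sigma_\dev}{[p_k]}\ge0 .
\]
In this step, brackets and time integrals run from $t_k$ to $t$. We claim that, uniformly in $t$,
\begin{equation}\label{RE}
X_k+W_k\le\df(s)+\Lambda\int\sqrt{2Y_k}\dd D_k+CA(A+D_k+\omega)+o(1).
\end{equation}

Expanding the square gives $[X_k]=[\calE_k-\ip{\bar\sigma}{e_k}-\bT S_k]+o(1)$, and $X_k(t_k)\to\df(s)$. Since $\bar\sigma-\bar\varrho\in\Sigma_0$, we have $\ip{\bar\sigma-\bar\varrho}{[e_k+p_k-E(w_k)]}=0$. So \eqref{law1} can be written as
\begin{align*}
[\calE_k-\ip{\bar\sigma}{e_k}]={}&\int\sfh+\ip{\bar\sigma_\dev}{[p_k]}+\int\ip{\varrho_\dev-\bar\varrho_\dev}{\dot p_k}+o(1)\\
&+[\ip{\varrho-\bar\varrho}{e_k-\bar e}]-\int\ip{\dot\varrho}{e_k-\bar e}+\int\ip{\bbC(e_k-\bar e)-(\Theta_k-\bT)\bbB-(\varrho-\bar\varrho)}{E(\dot w)} .
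\end{align*}
The last integral in the first line is at most $CAD_k+o(1)$. The second line is affine in $(e_k,\Theta_k)$. By the uniform weak convergence we may replace these functions by $(\sfe,\sfT)(\max\{s_k(\cdot),s\})$, with an error $o(1)$. So this line is at most $CA(A+\omega)+o(1)$. On the other hand, \eqref{law2} and \eqref{key} give
\[
\bT[S_k]\ge\int\sfh+D_k-\Lambda\int\sqrt{2Y_k}\dd D_k-CA\omega-o(1).
\]
Subtracting proves \eqref{RE}.

\smallskip\noindent\emph{Step 5: the defect vanishes.}
In Step 4 we have $A+D_k\le C(s'-s)+o(1)$. Since $S_k$ is nondecreasing, $j_k\le j_k(t_k)+[\hat S_k]\le C(s'-s)+o(1)$. Thus $Y_k\le C(\omega^2+s'-s)+o(1)$, and \eqref{RE} gives
\begin{equation}\label{right}
\df(s')+\tfrac12\|\sfz(s')-\sfz(s)\|^2\le\df(s)+C(s'-s)\big(\omega+\sqrt{s'-s}\big)\qquad\text{for }s\in Z,\ s'>s .
\end{equation}
We deduce that
\begin{equation}\label{dini}
\liminf_{s'\downarrow s}\frac{\df(s')-\df(s)}{s'-s}\le0\qquad\text{for every }s\in[0,1).
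\end{equation}
On $U$ this follows from Step 3. Let $s\in Z$. If $\omega\to0$ as $s'\downarrow s$, it follows from \eqref{right}. Otherwise $\|\sfe(s')-\bar e\|\ge c$ along a sequence $s'\downarrow s$, and along it \eqref{right} eventually gives $\df(s')<\df(s)$.

Next we show that no defect is created at the right endpoint $s\in Z$ of a component of $U$. The idea is to pair the late stress with the whole strain increment; cf.\ \cite{DDS} for a related argument. Keep the notation $\bar e,\bar\sigma,\bar\varrho$, and let $s'<s$ lie in the component. Use the fast time with origin at $\sft_k(s')$, and write $\Delta f:=f(\tau)-f(0)$. There are $N_k\to\infty$ such that the parameter of $\tau=N_k$ tends to $s$. Each $[s',s-\eta]$ has bounded duration, so the parameters of all $\tau\in(N_k/2,N_k)$ tend to $s$ uniformly.

Test \eqref{mom} by $\Delta(u_k-w_k)$, and take the average $\mathrm{Av}$ over $(N_k/2,N_k)$:
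\[
\mathrm{Av}\,\rho\ip{\partial_\tau v_k}{\Delta(u_k-w_k)}+\mathrm{Av}\,\ip{\sigma_k-\varrho_k}{\Delta e_k+\Delta p_k-E(\Delta w_k)}=0 .
\]
The functions $v_k$, $\partial_\tau(u_k-w_k)$, $\partial_\tau e_k$ and $\teta_k-\Theta_k$ are bounded in $L^2(0,N_k;L^2)$. Hence the first average is $O(N_k^{-1/2})$, after an integration by parts. For the same reason $\mathrm{Av}\|v_k\|_2^2\to0$ and
\[
\mathrm{Av}\,\big\|\sigma_k-\varrho_k-\bbC(e_k-\bar e)-(\bar\sigma-\bar\varrho)\big\|_2^2\to0 .
\]
Also $\Delta w_k\to0$ in $H^1$, because $\sft(s')=\sft(s)$.

Put $\eta_k:=C(s-s')+o(1)$. By \eqref{fast}, $\|\Delta p_k\|_1\le\eta_k$ and $\|\Delta p_k\|_2^2\le N_k\eta_k$. The field $(\sigma_k-\varrho_k)_\dev$ is the sum of a uniformly bounded field and of $q_k-(\varrho_k-\varrho)_\dev$. By \eqref{fast} and \eqref{loads}, the squared norm of the latter in $L^2(0,N_k;L^2)$ is at most $\eta_k$. So the term with $\Delta p_k$ is $O(\eta_k)$. Finally write
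\[
\Delta e_k=(e_k-\bar e)-(e_k(0)-\sfe(s'))+(\bar e-\sfe(s')),
\]
and apply Young's inequality to the product of $\bbC(e_k-\bar e)$ with the middle term. In the limit,
\[
\df(s)-\df(s')+\ip{\bar\sigma-\bar\varrho}{\bar e-\sfe(s')}\le C(s-s').
\]
Let $s'\uparrow s$ and use the weak continuity of $\sfe$. We see that $\df$ is nonincreasing on each component of $U$ up to and including its right endpoint.

Together with \eqref{right}, this gives $\df(s_2)\le\df(s_1)+C(s_2-s_1)$ for all $s_1<s_2$. For $\eta>0$ and $s_2\in[0,1]$, the set $\{s\le s_2:\df(s)\le\eta s\}$ contains $0$, and therefore contains its supremum. By \eqref{dini} this supremum is $s_2$. Hence $\df\equiv0$. It follows that $z_k\circ\sft_k\to\sfz$ strongly and uniformly, and that (P1) and (P3) hold.

\smallskip\noindent\emph{Step 6: the flow rule.}
Return to the setting of Step 4. We have $\df(s)=0$ and $\omega^2\le C\sup_tX_k+o(1)$. So \eqref{RE} and Young's inequality give
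\begin{equation}\label{lip}
\omega^2+\sup_t(X_k+W_k)\le C\big(A+D_k(\sft_k(s'))\big)^2+o(1)\le C(s'-s)^2+o(1).
\end{equation}
Hence $\sfT$, $\sfe$ and $\sfu$ are Lipschitz on $Z$.

Let $\Gamma':=\partial\Omega\setminus\Gamma_\Dir$. Let $\tilde\calR$ be the functional of measures on $\overline\Omega$ with integrand $\rmR(x,\bT,q)-\bar\varrho_\dev(x):q$ on $\Omega\cup\Gamma_\Dir$, and $\delta c_r|q|$ on the closed set $\Gamma'$. By \eqref{safe} this integrand is nonnegative and lower semicontinuous. It is convex and $1$-homogeneous in $q$, so $\tilde\calR$ is weakly$^*$ lower semicontinuous by Reshetnyak's theorem \cite[Thm.\ 2.38]{AFP}. Since $W_k\ge\tilde\calR([p_k])-\ip{\bar\sigma-\bar\varrho}{[E(w_k)-e_k]}$, \eqref{lip} gives
\begin{equation}\label{hill}
\tilde\calR\big([\bar\sfp]_s^{s'}\big)\le\ip{\bar\sigma-\bar\varrho}{[E(w(\sft))-\sfe]_s^{s'}}+C(s'-s)^2 .
\end{equation}
Comparing with \eqref{duality}, we see that the mass of $[\bar\sfp]_s^{s'}$ on $\Gamma'$ is at most $C(s'-s)^2$. So the restriction of $\bar\sfp$ to $\Gamma'$ has zero right derivative on $Z$. It is locally constant on $U$ by Step 3. Being Lipschitz, it is constant, and therefore $\bar\sfp-\sfp$ is constant.

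At a.e.\ $s\in Z$, the difference quotients of $(\sfu,\sfe,\sfp)$ along $Z$ converge to a triple in $\calA((w\circ\sft)')$. Divide \eqref{hill} by $s'-s$ and use lower semicontinuity again. By \eqref{duality}, $\bar\sfp'(s)$ has no mass on $\Gamma'$, and the first equation in \eqref{rates} holds.

\smallskip\noindent\emph{Step 7: conclusion.}
For $t\notin J$ we have $s_k(t)\to\sft^{-1}(t)\in Z$, which gives the convergences at time $t$. By \eqref{cond}, $\teta_k\to\Theta$ in $L^2(Q)$ and $\teta_k$ is bounded in $L^{\mu+\alpha+\varsigma}(Q)$. Since $\alpha+\varsigma$ can be taken arbitrarily close to $1+\frac2d$, the convergence in $L^r(Q)$ follows.

In \eqref{law1} write
\[
\int_0^t\ip{\varrho_\dev}{\dot p_k}=\ip{\varrho_\dev(t)}{p_k(t)-p_k^0}-\int_0^t\ip{\dot\varrho_\dev}{p_k-p_k^0}.
\]
Passing to the limit at $t=\sft_k(s)$ gives (P4). Differentiating (P4) along $Z$, where $\sfv=0$, gives $\sfT'+\sfT\ip\bbB{\sfe'}=\sfh(\sft)\sft'+\langle\sigma_\dev\,|\,\sfp'\rangle$. This is the second equation in \eqref{rates}.\qed

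\section{\bf Proof of Theorems \ref{th2} and \ref{th3}}\label{s:5}
\subsection{Proof of Theorem \ref{th2}}
\emph{Step 1: no jump starts above $\Theta_{\rm c}$.}
We use the notation of Step 4 of Section \ref{s:4}, with $\bT>\Theta_{\rm c}$. By \eqref{critical} we can choose $\Lambda>(1+\gamma)\bT^{-1/2}$ with $\Lambda\sigma_*<2$. Along a subsequence, $D(s'):=\lim_kD_k(\sft_k(s'))$ exists for all $s'>s$. It is Lipschitz, and $D(s+)=0$. We claim that there are $\eta,C_1>0$ such that
\begin{equation}\label{claim}
A+D\le\eta\quad\Longrightarrow\quad D\le C_1A .
\end{equation}

Let $A+D\le\eta$. By \eqref{lip}, $\omega\le C(A+D)$, and $Y_k\le Y_0$ if $\eta$ is small and $k$ is large. So \eqref{RE} holds with our $\Lambda$, by the second part of Lemma \ref{l:key}. Fix $r\in(0,2\eta)$ with $r^2>A(A+D)$. For large $k$, on $[t_k,\sft_k(s')]$,
\begin{equation}\label{F}
\|e_k-\bar e\|^2+2Y_k+2W_k\le\Phi_k:=2\Lambda\int_{t_k}^t\sqrt{2Y_k}\dd D_k+Cr^2 .
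\end{equation}
Then $\dot\Phi_k\le2\Lambda\Phi_k^{1/2}\dot D_k$. Hence $\Phi_k\le C(D_k+r)^2$ and $W_k\le C\eta(D_k+r)$.

Let $\pi\in\Sigma_0$ realize $\|\bar\sigma-\bar\varrho\|_*$. The safe-load condition gives
\[
\delta D_k\le D_k-\ip{\bar\varrho_\dev}{[p_k]}=W_k+\ip\pi{[E(w_k)-e_k]}\le W_k+\delta\sigma_*\|e_k-\bar e\|+Cr .
\]
So $(1-C\eta)D_k\le\sigma_*\|e_k-\bar e\|$ whenever $D_k\ge r/\eta$. Take $\eta$ so small that $\lambda:=\Lambda\sigma_*/(1-C\eta)$ lies in $(0,2)$. At those times, by \eqref{F},
\[
D_k\dot\Phi_k\le2\lambda\|e_k-\bar e\|\sqrt{2Y_k}\,\dot D_k\le\lambda\Phi_k\dot D_k .
\]
Thus $\Phi_kD_k^{-\lambda}$ is nonincreasing from the time at which $D_k=r/\eta$. From then on,
\[
cD_k^2\le\Phi_k\le C(r/\eta)^{2-\lambda}D_k^\lambda .
\]
Since $\lambda<2$, we conclude that $D\le Cr/\eta$ in every case. Letting $r^2\downarrow A(A+D)$ proves \eqref{claim}.

By continuity, $D\le C_1A$ whenever $A<\eta/(1+C_1)$. For such $s'$, \eqref{lip} gives
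\begin{equation}\label{AC}
|\sfT(s')-\sfT(s)|+\|\sfz(s')-\sfz(s)\|+\|\sfp(s')-\sfp(s)\|_1\le C\,[\calV\circ\sft]_s^{s'} .
\end{equation}
In particular the curve is constant as long as $\sft(s')=\sft(s)$.

\smallskip\noindent\emph{Step 2: case (ii).}
We have $\min_Z\sfT>\Theta_{\rm c}$, so the constants in \eqref{AC} are uniform in $s\in Z$. The left endpoint of each $\sft^{-1}(t)$ lies in $Z$, because $0\in Z$ and $\sft$ is locally constant off $Z$. Hence \eqref{AC} shows that the limit is regular.

For well-prepared data and $s\in Z$, \eqref{E} and the monotonicity in (P2) give
\[
\log\sfT+b^2\sfT+\ip\bbE\sigma+c_B\int_\Omega\Div w(\sft)=\log\sfT+\ip\bbB\sfe\ \ge\ \log\Theta_0+\ip\bbB{e_0}.
\]
Moreover $|\ip\bbE{\sigma-\varrho(\sft)}|\le b\delta\sigma_*$ on $Z$. So $\log\sfT+b^2\sfT\ge\log\Theta_0+b^2\Theta_0-C$ on $Z$, with $C$ independent of the initial data. This forces $\sfT>\Theta_{\rm c}$ on $Z$ when $\Theta_0$ is large.

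\smallskip\noindent\emph{Step 3: case (i).}
Here $\calR$ and $\calS$ do not depend on the temperature. At the left endpoint of a component of $[0,1]\setminus Z$, the state is $\bar z=(0,\bar e)$ with $\bar\sigma=\bbC\bar e$ admissible. A solution of the frozen system at that time satisfies
\[
\frac{\dd}{\dd\tau}\frac12\|z^*-\bar z\|^2+\ip{\bbD\partial_\tau e^*}{\partial_\tau e^*}+\|q^*\|_2^2=\ip{\bar\sigma_\dev}{q^*}-\calR(q^*)\le0 .
\]
Apply (P3) with $s_1$ tending to that endpoint. By continuity, $\sfz=\bar z$ on the component. Then $q^*$ and $\partial_\tau e^*$ vanish, so $\sfp$ and $\sfT$ are constant there as well. Hence the whole curve is Lipschitz, and $\sigma(s)$ is admissible for every $s$.

For a.e.\ $s\in Z$, by \eqref{duality} and \eqref{rates}, the function $s'\mapsto\langle\sigma_\dev(s')\,|\,\sfp'(s)\rangle$ has a maximum at $s'=s$. Differentiating,
\[
\ip{\bbC\sfe'-(\varrho\circ\sft)'}{E((w\circ\sft)')-\sfe'}+\ip{(\varrho_\dev\circ\sft)'}{\sfp'}=0 .
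\]
With $a:=(\calV\circ\sft)'$, this gives $\|\sfe'\|^2\le Ca(a+\|\sfe'\|+\|\sfp'\|_1)$. By \eqref{safe} and \eqref{rates}, $\delta c_r\|\sfp'\|_1\le C(a+\|\sfe'\|)$. Therefore $\|\sfe'\|+\|\sfp'\|_1+|\sfT'|\le Ca$ a.e., and the limit is regular.

\smallskip\noindent\emph{Step 4: the original time.}
Since $\sft(s_k(t))\to t$ uniformly, a regular limit is attained uniformly on $[0,T]$. Admissibility of the stress extends to all $t$ by continuity. Consider the set of $s$ at which \eqref{rates} is not available, or $\sft'$ vanishes or does not exist. Its image under the Lipschitz map $\sft$ is null. Dividing \eqref{rates} by $\sft'$ at the other points gives \eqref{realtime}.\qed

\subsection{Proof of Theorem \ref{th3}}
Take $\Gamma_\Dir=\partial\Omega$, $\varrho_\eps=0$, $\delta=1$, $\bbD=\mathrm{Id}$, and $\kappa$ with $\kappa_0\ge1/\lambda_1$. Let $\bbC A=A_\dev+\lambda_0(\tr A)I$. Fix $\Theta_0>0$ with
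\begin{equation}\label{range}
\gamma^2-1<4\Theta_0<(1+\gamma)^2 .
\end{equation}
Let $K(\teta)$ be the ball of radius $r(\teta)$, where $r$ is continuous, $r(\teta)=(\teta/\Theta_0)^{-\gamma}$ for $|\teta/\Theta_0-1|\le\eta_0$, and $r$ is constant on either side of this range. Then \eqref{hypR} holds with $C_R=\max r$, which tends to $1$ as $\eta_0\downarrow0$. Moreover $\|\pi\|_*^2\le(1+C/\lambda_0)\|\pi_\dev\|_2^2$ on $\Sigma_0$, so $\sigma_*\to C_R$ as $\lambda_0\to\infty$. Hence $\Theta_{\rm c}$ can be made arbitrarily close to $(1+\gamma)^2/4$, and we can arrange that $\Theta_0>(1-\eta)\Theta_{\rm c}$.

Let $n$ be a constant deviatoric matrix with $|n|=1$. Set
\[
b_0:=\frac{1-\gamma}{2\Theta_0},\qquad\bbB:=-b_0n,\qquad w_\eps(t,x):=(1-b_0\Theta_0+t)\,nx .
\]
We look for a solution with $u=w_\eps$, temperature $\teta(t)$, and strains $e(t)n$ and $p(t)n$, where $e$ and $p$ are now scalars. The initial values are $(\teta,e,p)(0)=(\Theta_0,1-b_0\Theta_0,0)$. They are well prepared, with stress $n$. The momentum balance holds trivially. With $y:=e+b_0\teta+\eps$, system \eqref{sys} reduces to
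\[
\dot e=1-\dot p,\qquad2\eps\dot p=\operatorname{sign}(y)\,(|y|-r(\teta))^+,\qquad\dot\teta=r(\teta)|\dot p|+\eps\dot p^2+\eps\dot e^2+b_0\teta\dot e .
\]
This system is locally Lipschitz. The entropy $S=\log\teta-b_0e$ is nondecreasing, and the derivative of $\teta+e^2/2$ is at most $C(1+|e|+\teta)$. So the solution is global and $\teta$ stays away from $0$. It satisfies \eqref{concave} with equality, and is therefore admissible.

Put $f:=e+b_0\teta-r(\teta)$ and $g:=b_0-r'(\teta)$. Then $f(0)=0$. At the initial state $g=(1+\gamma)/(2\Theta_0)>0$ and, by \eqref{range},
\[
1+gb_0\teta=1+\frac{1-\gamma^2}{4\Theta_0}>0,\qquad gr-1-gb_0\teta=\frac{(1+\gamma)^2}{4\Theta_0}-1>0 .
\]
These three quantities are bounded below by some $c>0$ in a fixed bounded neighborhood $\mathcal N$ of the initial value of $(e,\teta)$. As long as the solution is in $\mathcal N$ and $f>-\eps$, we have $2\eps\dot p=f+\eps>0$ and
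\[
\dot f=\dot e+g\dot\teta\ge(1+gb_0\teta)+(gr-1-gb_0\teta)\dot p\ge c(1+\dot p).
\]
Hence $f\ge cp$ and $2\eps\dot p\ge cp+\eps$ until the solution leaves $\mathcal N$. Since $p=t-e+e(0)$ is bounded in $\mathcal N$, it leaves at a time $t_\eps\le C\eps|\log\eps|$.

In $\mathcal N$ we have $\eps\dot p\le C$, so that $|\dot e|+|\dot\teta|\le C(1+\dot p)$. Therefore $p(t_\eps)\ge c'>0$ for small $\eps$. It follows that
\[
\int_0^{t_\eps}\eps\dot p^2\ge\frac c4\,p(t_\eps)^2\ge c'',\qquad S(t)-S(0)\ge\int_0^{t_\eps}\frac{r(\teta)\dot p}\teta\ge c''\quad\text{for }t\ge t_\eps ,
\]
with $c''>0$ independent of $\eps$. In every limit, $\log\Theta(t)+\ip\bbB{e(t)}$ thus exceeds its initial value by at least $c''$ for all $t\in(0,T]\setminus J$. So the limit is discontinuous at $t=0$.\qed

\end{document}
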